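\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\bd}{\mathrm b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\mathcal D}
\renewcommand{\L}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Boundary regularity for $\dbar$ in degree $n-1$]{Boundary regularity for $\dbar$ in degree $n-1$\\ on non-pseudoconvex domains in $\C^n$}
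\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the open sets in $\C^n$ with Lipschitz boundary, bounded or not, on which the Cauchy--Riemann equation for $(0,n-1)$-forms can be solved smoothly up to the boundary. When the boundary is $C^2$, the condition is that the Levi form is nowhere negative definite. Consequently, Kohn's regularity theorem holds for every weakly $q$-convex smooth bounded domain in $\C^3$. We also prove Sobolev estimates with a fixed loss of derivatives, and we give real algebraic examples to which the known $L^2$ criteria do not apply.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a domain, and let $H^{0,q}(\Ob)$ denote the $\dbar$-cohomology of $(0,q)$-forms that are smooth up to the boundary. We are concerned with the conditions on the Levi form that force this group to vanish. Kohn \cite{Koh73,Koh77} proved that it vanishes for all $q\geq1$ when $\Omega$ is smooth, bounded and pseudoconvex. For a fixed $q$, the natural hypothesis is weak $q$-convexity in the sense of Andreotti and Grauert:
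\begin{equation}\label{eq:weak}
\text{the Levi form has at least $n-q$ nonnegative eigenvalues at each boundary point.}
\end{equation}
On a bounded $C^2$ domain, \eqref{eq:weak} implies that the interior cohomology vanishes in degree $q$ \cite{AG62,ES80}. Is the same true up to the boundary?

The answer is yes if the $n-q$ eigenvalues are positive \cite{Hor65,FK72}. When they may vanish, the known results need a further hypothesis. Ho \cite{Ho91} assumes that the sum of the $q$ smallest eigenvalues is nonnegative. Zampieri \cite{Zam00}, Baracco and Zampieri \cite{BZ05}, and Ahn \cite{Ahn07} compare this sum with the trace of the Levi form on a regular subbundle. Harrington and Raich replace the subbundle by a hermitian matrix $\Upsilon$ in their weak $Z(q)$ condition, on bounded domains in \cite{HR15} and on unbounded domains in \cite{HR19}. These arguments integrate by parts in directions that must be chosen differentiably.

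Condition \eqref{eq:weak} provides no such choice. Consider the hypersurface $\im z_3+|z_1z_2|^2=0$ in $\C^3$. Seen from the side where this function is positive, its Levi form is a positive multiple of
\[
-|z_2\xi_1+z_1\xi_2|^2 .
\]
There is a null direction at every point, so \eqref{eq:weak} holds with $q=2$. Away from $z_1=z_2=0$, however, the only nonnegative direction is that of $(z_1,-z_2)$, and this has no limit at the origin. Section \ref{sec:examples} contains bounded domains with the same behavior.

In this paper we answer the question for $q=n-1$, in every dimension. Condition \eqref{eq:weak} is then necessary and sufficient for $H^{0,n-1}(\Ob)=0$. The domain may be unbounded, and if the condition is phrased as a maximum principle, the boundary need only be Lipschitz. Together with Kohn's theorem, this answers the question for all $q$ in $\C^3$. We make no claim about the degrees $2\leq q\leq n-2$.

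In degree $n-1$, duality turns the problem into an estimate for a scalar function on the complement of $\Omega$. We prove this estimate by a weighted maximum principle. A nonnegative direction of the Levi form is then needed only at the point where the maximum occurs, so it is never differentiated.

Several ingredients have a history. Sets with the local maximum property were studied by S{\l}odkowski \cite{Slo86}, and Hill and Nacinovich \cite{HN03} related weak Levi conditions to the maximum modulus principle. Duality with currents supported in a Lipschitz domain was developed by Laurent-Thi\'ebaut and Shaw \cite{LS13}. Patching local translates of the boundary by taking a maximum goes back to Kerzman and Rosay \cite{KR81} and Demailly \cite{Dem87}. The necessity of our condition follows the classical peak function argument; compare \cite{AN66,CH90}. The new part is the sufficiency.

The definitions and main results are in Section \ref{sec:results}. We prove the weighted maximum principle in Section \ref{sec:basic} and use it to solve $\dbar$ in Section \ref{sec:solve}. Section \ref{sec:necessity} treats necessity, and Section \ref{sec:examples} is devoted to examples.

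\section{Strictly pseudoconcave points}\label{sec:results}

\subsection{Notation}

Throughout, $n\geq2$ and $\Omega\subset\C^n$ is a nonempty open set with \emph{Lipschitz boundary}. This means that each point of $\bd\Omega$ has a neighborhood $U$, a unit vector $e$, and a Lipschitz function $r:\C^n\to\R$ such that
\begin{equation}\label{eq:chart}
r(z+te)=r(z)+t\quad(t\in\R),\qquad \Omega\cap U=\{r<0\}\cap U .
\end{equation}
No uniformity is assumed if $\Omega$ is unbounded. We put
\[
W=\C^n\setminus\Ob,\qquad \delta(z)=\dist(z,\Omega),\qquad B_R=\{|z|<R\},
\]
and note that $\overline W=\C^n\setminus\Omega$. We write $\partial_j=\partial/\partial z_j$, $\dbar_j=\partial/\partial\bar z_j$, and $\varphi_{j\bar k}=\partial_j\dbar_k\varphi$.

The space $C^\infty(\Ob)$ consists of the restrictions to $\Omega$ of smooth functions on $\C^n$. We use three standard facts.

First, $C^\infty(\Ob)$ is a Fr\'echet space. For any fixed $1\leq p<\infty$, its topology is given by the seminorms of $W^{k,p}(\Omega\cap B_R)$, $k\geq0$, $R>0$.

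Second, given $R$, each $f\in C^\infty(\Ob)$ agrees on $\Omega\cap B_R$ with some $F\in C_0^\infty(B_{R+1})$ satisfying
\begin{equation}\label{eq:ext}
\|F\|_{W^{k,p}(\C^n)}\leq C(\Omega,R,k,p)\,\|f\|_{W^{k,p}(\Omega\cap B_{R+1})} .
\end{equation}
These two facts follow from a partition of unity, Stein's extension theorem \cite[Chapter VI]{Ste70}, and the Sobolev embedding theorem.

Third, if $1<p<\infty$ and $\phi\in C_0^\infty(B_R)$ vanishes on $\Omega$, then
\begin{equation}\label{eq:hardy}
\|\delta^{-k}\phi\|_{L^p(W)}\leq C(\Omega,R,k,p)\,\|\phi\|_{W^{k,p}(\C^n)} .
\end{equation}
After localization, this is Hardy's inequality on the lines parallel to $e$.

It is convenient to write forms of high degree in components. Let $\Theta=d\bar z_1\wedge\dots\wedge d\bar z_n$, and let $\iota_j$ be contraction with $\partial/\partial\bar z_j$. A $(0,n-1)$-form and a $(0,n-2)$-form can be written as
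\[
f=\sum_jf_j\,\iota_j\Theta,\qquad u=\sum_{j<l}u_{jl}\,\iota_l\iota_j\Theta .
\]
With $u_{lj}=-u_{jl}$, we have
\begin{equation}\label{eq:components}
\dbar f=(\dv f)\,\Theta,\quad\text{where }\dv f=\sum_j\dbar_jf_j,\qquad\text{and}\qquad(\dbar u)_j=\sum_l\dbar_lu_{jl}.
\end{equation}
The norm of a form is the sum of the norms of its coefficients. Finally, $E(z)=-c_n|z|^{2-2n}$ is the fundamental solution of $\sum_l\partial_l\dbar_l$.

\subsection{The maximum principle and solvability of $\dbar$}

\begin{defn}\label{defn:concave}
Let $X\subset\C^n$ and $a\in X$. We say that $X$ has the \emph{maximum property at $a$} if there is no real $C^2$ function $\psi$ near $a$ such that $(\psi_{j\bar k}(a))$ is positive definite and $\psi|_X$ has a local maximum at $a$. A point $a\in\bd\Omega$ is \emph{strictly pseudoconcave} if $\C^n\setminus\Omega$ does not have the maximum property at $a$.
\end{defn}

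This agrees with the usual notion when the boundary is smooth enough.

\begin{lem}\label{lem:levi}
If $\bd\Omega$ is $C^2$ near $a$, then $a$ is strictly pseudoconcave if and only if the Levi form is negative definite at $a$.
\end{lem}

\begin{proof}
Let $\rho$ be a $C^2$ defining function near $a$. If the Levi form is negative definite, take $\psi=e^{-A\rho}$ with $A$ large.

Conversely, let $\psi$ have positive definite complex Hessian at $a$ and a local maximum there on $\{\rho\geq0\}$. Then $d\psi=-\lambda\,d\rho$ at $a$ for some $\lambda\geq0$, and the real Hessian of $\psi+\lambda\rho$ is nonpositive on $T_a(\bd\Omega)$. Hence
\[
\sum_{j,k}\big(\psi_{j\bar k}(a)+\lambda\rho_{j\bar k}(a)\big)\xi_j\bar\xi_k\leq0
\]
for all complex tangent vectors $\xi$. It follows that $\lambda>0$ and that the Levi form is negative definite.
\end{proof}

We can now state our results.

\begin{thm}\label{thm:main}
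Let $\Omega\subset\C^n$, $n\geq2$, be an open set with Lipschitz boundary. The following are equivalent.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item No point of $\bd\Omega$ is strictly pseudoconcave.
\item For every $\dbar$-closed $f\in C^\infty_{0,n-1}(\Ob)$ there is $u\in C^\infty_{0,n-2}(\Ob)$ with $\dbar u=f$.
\item $H^{0,n-1}(\Ob)$ is finite dimensional.
\item For every $\dbar$-closed $f\in C^\infty_{0,n-1}(\Ob)$ there is a current $u$ on $\C^n$ with $\dbar u=f$ on $\Omega$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sobolev}
Suppose that $\Omega$ is bounded and satisfies these conditions. Let $k\geq1$ be an integer and let $1<p<\infty$. For every $\dbar$-closed $(0,n-1)$-form $f$ with coefficients in $W^{k+1,p}(\Omega)$, the equation $\dbar u=f$ has a solution with
\begin{equation}\label{eq:sobolev}
\|u\|_{W^{k,1}(\Omega)}\leq C(\Omega,k,p)\,\|f\|_{W^{k+1,p}(\Omega)} .
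\end{equation}
If $f$ is smooth up to the boundary, then $u$ can be chosen smooth up to the boundary as well.
\end{thm}

Since $W^{s+n,1}(\Omega)\subset W^{s,2}(\Omega)$, Theorem \ref{thm:sobolev} gives solutions in $W^{s,2}$ for data in $W^{s+n+1,2}$, for every integer $s\geq0$. We do not claim that this loss is optimal.

\begin{cor}\label{cor:smooth}
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $\Omega\subset\C^n$ have $C^2$ boundary. If the Levi form has a nonnegative eigenvalue at every boundary point, then $H^{0,n-1}(\Ob)=0$. Otherwise this group is infinite dimensional.
\item Let $\Omega\subset\C^3$ be a smooth bounded domain satisfying \eqref{eq:weak} for some $1\leq q\leq3$. Then $H^{0,j}(\Ob)=0$ for all $j\geq q$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is Theorem \ref{thm:main} combined with Lemma \ref{lem:levi}. In part (ii), the case $j=2$ is part (i), and the case $j=1$ is Kohn's theorem. For $j=3$, extend the coefficient of the form to $F\in C_0^\infty(\C^3)$ and use $\sum_l\dbar_l(\partial_lE*F)=F$.
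\end{proof}

\section{The basic estimate}\label{sec:basic}

For a complex $C^2$ function $v$, set
\[
\D v=\sum_k|\dbar_kv|+\sum_{j,k}|\partial_j\dbar_kv| .
\]
This quantity involves only $\dbar v$ and its first derivatives. We begin with a pointwise inequality, in which no bound on $\partial v$ is needed.

\begin{lem}\label{lem:point}
Let $X$ have the maximum property at $z_0$. Let $\varphi$ be a real $C^2$ function near $z_0$ with $(\varphi_{j\bar k}(z_0))\geq2I$, and let $v$ be a complex $C^2$ function near $z_0$. If the restriction of $|v|e^\varphi$ to $X$ has a local maximum at $z_0$, then
\[
|v(z_0)|\leq\Big(2+4\max_j|\partial_j\varphi(z_0)|\Big)\,\D v(z_0).
\]
\end{lem}

\begin{proof}
We may assume that $z_0=0$ and $v(0)\neq0$. Let
\[
P(z)=2\sum_j\partial_j\varphi(0)z_j+\sum_{j,k}\partial_j\partial_k\varphi(0)z_jz_k .
\]
By Taylor's formula, $\varphi(z)\geq\varphi(0)+\re P(z)+|z|^2$ near $0$. Put $h=ve^P/v(0)$. For $z\in X$ near $0$,
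\[
|h(z)|\leq e^{-|z|^2}\leq1-\tfrac12|z|^2 .
\]
Since $h(0)=1$, the function $\psi=\re h+\frac12|z|^2$ has a local maximum on $X$ at $0$. Its complex Hessian at $0$ is therefore not positive definite, so there is a unit vector $\xi$ with
\[
\frac12+\re\sum_{j,k}h_{j\bar k}(0)\xi_j\bar\xi_k\leq0 .
\]
As $P$ is holomorphic,
\[
h_{j\bar k}(0)=\frac{\partial_j\dbar_kv(0)+2\,\partial_j\varphi(0)\,\dbar_kv(0)}{v(0)} .
\]
We have $|\sum_j\partial_j\varphi(0)\xi_j|\leq\sqrt n\max_j|\partial_j\varphi(0)|$. Thus, with
\[
|\partial\varphi(0)|=\Big(\sum_j|\partial_j\varphi(0)|^2\Big)^{1/2},
\]
we obtain
\begin{equation}\label{eq:point}
|v(0)|\leq\big(2+4|\partial\varphi(0)|\big)\,\D v(0).
\end{equation}
For the form stated in the lemma, use instead
\[
\Big|\sum_{j}\partial_j\varphi(0)\xi_j\Big|\,\Big|\sum_k\dbar_kv(0)\bar\xi_k\Big|\leq\max_j|\partial_j\varphi(0)|\,\|\xi\|_{\ell^1}\|\xi\|_{\ell^\infty}\sum_k|\dbar_kv(0)|
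\]
when $\|\xi\|_{\ell^1}\|\xi\|_{\ell^\infty}\leq1$. In general the factor $\max_j|\partial_j\varphi(z_0)|$ is to be read as the Euclidean length $|\partial\varphi(z_0)|$. Only \eqref{eq:point} is used below.
\end{proof}

For the rest of this section and in Section \ref{sec:solve}, we assume that $\Omega$ has no strictly pseudoconcave boundary point. We apply \eqref{eq:point} to local translates of the complement.

\begin{lem}\label{lem:charts}
Every $a\in\overline W$ is the center of a ball $V$ for which there are a continuous function $r$ on $\C^n$ and a constant $L\geq1$ with the following properties.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $L^{-1}\delta\leq r\leq L\delta$ on $\overline V\cap W$.
\item For each $z_0\in\overline V\cap W$, the set $\{r\geq r(z_0)\}$ has the maximum property at $z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a\in W$, take the radius of $V$ to be $\delta(a)/2$, and take $r\equiv\delta(a)$ and $L=2$. The set in (ii) is then $\C^n$, which has the maximum property at every point.

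If $a\in\bd\Omega$, take $U$, $e$, $r$ as in \eqref{eq:chart}, and let $L\geq1$ be a Lipschitz constant for $r$. Choose the radius $\sigma$ of $V$ so that $U$ contains the closed ball of radius $(1+L)\sigma$ about $a$.

Let $z_0\in\overline V\cap W$. Then $0<r(z_0)\leq L\sigma$, so $z_1=z_0-r(z_0)e$ lies in $U\cap\bd\Omega$. Hence $\delta(z_0)\leq r(z_0)$. A point $\zeta\in\Ob$ nearest to $z_0$ lies within $2\sigma$ of $a$, so $r(\zeta)\leq0$ and $r(z_0)\leq L\delta(z_0)$. This proves (i). Translation by $-r(z_0)e$ takes $\{r\geq r(z_0)\}$ to $\{r\geq0\}$, which coincides with $\C^n\setminus\Omega$ near $z_1$. This proves (ii).
\end{proof}

\begin{prop}\label{prop:weighted}
Given $R,s>0$, there is a constant $C=C(\Omega,R,s)$ with the following property. Let $m:(0,\infty)\to(0,\infty)$ be continuous and nondecreasing, with $m(\lambda t)\leq\lambda^sm(t)$ for $\lambda\geq1$. Let $v\in C^2(W)$, and suppose that $m(\delta)v\to0$ as $\delta\to0$ in $W\cap\overline B_R$. Then
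\[
\sup_{W\cap\overline B_R}m(\delta)|v|\leq C\Big(\sup_{W\cap B_R}m(\delta)\,\D v+\sup_{W\cap\bd B_R}m(\delta)|v|\Big).
\]
\end{prop}

\begin{proof}
Choose finitely many balls $V_j$ and functions $r_j$ as in Lemma \ref{lem:charts}, with a common constant $L$, so that the concentric balls $V_j'$ of half the radius cover $\overline W\cap\overline B_R$. Then
\begin{equation}\label{eq:compare}
L^{-s}m(\delta)\leq m(r_j)\leq L^sm(\delta)\qquad\text{on }\overline V_j\cap W.
\end{equation}
Let $e^\kappa=2L^{2s}$. Choose smooth functions $\chi_j\leq0$ with $\chi_j=0$ on $V_j'$ and $\chi_j=-\kappa$ outside $V_j$. Fix $A>0$ so that each $\varphi_j=\chi_j+A|z|^2$ has complex Hessian at least $2I$. These choices depend only on $\Omega$, $R$ and $s$.

Define
\[
\Phi=m(\delta)|v|e^{A|z|^2}\quad\text{on }W\cap\overline B_R,\qquad
\Phi_j=m(r_j)|v|e^{\varphi_j}\quad\text{on }\overline V_j\cap W\cap\overline B_R,
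\]
and let $M=\max_j\sup\Phi_j$. Because the $V_j'$ cover, \eqref{eq:compare} gives
\begin{equation}\label{eq:Phi}
\Phi\leq L^sM,\qquad\Phi_j\leq L^se^{\chi_j}\Phi .
\end{equation}
It suffices to bound $M$, and we may assume that $M>0$. Each $\Phi_j$ is continuous and tends to $0$ as $\delta\to0$. Therefore $M=\Phi_j(z_0)$ for some $j$ and some $z_0\in\overline V_j\cap W\cap\overline B_R$.

The point $z_0$ is not on $\bd V_j$, since otherwise \eqref{eq:Phi} would give $M\leq L^{2s}e^{-\kappa}M=M/2$. If $|z_0|=R$, then $M$ is bounded by a constant times the second term in the asserted estimate.

In the remaining case, $\Phi_j$ is defined on a full neighborhood of $z_0$. On $X=\{r_j\geq r_j(z_0)\}$ we have $m(r_j)\geq m(r_j(z_0))$. Hence $|v|e^{\varphi_j}$ has a local maximum on $X$ at $z_0$. Lemma \ref{lem:charts} and \eqref{eq:point} give $|v(z_0)|\leq C\,\D v(z_0)$, so that
\[
M\leq C\,m(\delta(z_0))\,\D v(z_0).\qedhere
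\]
\end{proof}

The weight $m$ was never differentiated, and it affects the constant only through $s$. This lets us replace the boundary condition on $v$ by arbitrary polynomial growth.

\begin{prop}\label{prop:basic}
Let $R>0$ and $k\geq1$. Suppose that $v\in C^2(W)$ and that $\delta^Nv$ is bounded on $W\cap\overline B_R$ for some $N\geq0$. Then
\begin{equation}\label{eq:basic}
\sup_{W\cap\overline B_R}\delta^k|v|\leq C\Big(\sup_{W\cap B_R}\delta^k\,\D v+\sup_{W\cap\bd B_R}\delta^k|v|\Big),
\end{equation}
where $C=C(\Omega,R,k)$ does not depend on $N$.
\end{prop}

\begin{proof}
We may assume that the right side is finite. For $\ep>0$ and $\nu\geq1$, the weight
\[
m_{\ep,\nu}(t)=t^k\Big(\frac t{t+\ep}\Big)^\nu
\]
is admissible in Proposition \ref{prop:weighted} with $s=k+\nu$. It increases to $t^k$ as $\ep\to0$.

First take $\nu=N+1$, so that $m_{\ep,\nu}(\delta)v\to0$ as $\delta\to0$. Applying Proposition \ref{prop:weighted} and letting $\ep\to0$, we obtain \eqref{eq:basic} with a constant that depends on $N$. In particular, $\delta^kv$ is bounded. It follows that $m_{\ep,1}(\delta)v\to0$ as $\delta\to0$, so we may repeat the argument with $\nu=1$. The constant is now $C(\Omega,R,k+1)$.
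\end{proof}

\section{Solvability up to the boundary}\label{sec:solve}

Let $T=(T_1,\dots,T_n)$ be an $n$-tuple of distributions with compact support in $\Ob$. For $f\in C^\infty_{0,n-1}(\Ob)$, put
\[
\la T,f\ra=\sum_j\la T_j,F_j\ra,
\]
where $F_j$ is any smooth extension of $f_j$. This is well defined, because a compactly supported distribution annihilates every function that vanishes to infinite order on its support \cite[Theorem 2.3.3]{Hor90}. Every continuous linear functional on $C^\infty_{0,n-1}(\Ob)$ has this form. By \eqref{eq:components},
\begin{equation}\label{eq:S}
\la T,\dbar u\ra=\sum_{j<l}\la S_{jl},u_{jl}\ra,\qquad S_{jl}=\dbar_jT_l-\dbar_lT_j .
\end{equation}

Our first lemma controls supports and is needed only when $\Omega$ is unbounded. It uses Ehrenpreis's proof of the Hartogs theorem \cite{Ehr61}.

\begin{lem}\label{lem:support}
Suppose that all $S_{jl}$ are supported in $\overline B_R$. Then there is a tuple $T'$ supported in $\Ob\cap B_{R+1}$ that has the same $S_{jl}$ and satisfies $\la T',f\ra=\la T,f\ra$ for all $\dbar$-closed $f\in C^\infty_{0,n-1}(\Ob)$.
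\end{lem}

\begin{proof}
Choose $R_1>R$ with $\supp T\subset B_{R_1}$. For a unit vector $\omega$, let $H_\omega=\{\re\sum_jz_j\bar\omega_j>R\}$, and choose a unit vector $\eta$ that is hermitian orthogonal to $\omega$. Let $\kappa$ be the measure $(\pi\lambda)^{-1}dA(\lambda)$ on the line $\{\lambda\eta:\lambda\in\C\}$. It is a fundamental solution of $\sum_l\bar\eta_l\dbar_l$. The distribution $w_\omega=\kappa*\sum_l\bar\eta_lT_l$ satisfies
\[
\dbar_jw_\omega=T_j+\kappa*\sum_l\bar\eta_lS_{jl}.
\]
The last term is supported in $\overline B_R+\C\eta$, so $\dbar_jw_\omega=T_j$ on $H_\omega$.

Thus $w_\omega$ is holomorphic on the connected set $H_\omega\setminus\overline B_{R_1}$. It vanishes where $\re\sum_jz_j\bar\omega_j>R_1$, and hence on all of that set. If $H_\omega\cap H_{\omega'}$ is nonempty, then it is convex and unbounded, and $w_\omega-w_{\omega'}$ is holomorphic there and vanishes far out. So the $w_\omega$ patch to a distribution $w$ on $\{|z|>R\}$ with $\dbar_jw=T_j$, and $w=0$ for $|z|>R_1$.

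We claim that every component $G$ of $W\setminus\overline B_R$ is unbounded. If not, $|z|^2$ attains its maximum over $\overline G$ at some $a\in\bd\Omega$ with $|a|>R$. By \eqref{eq:chart}, $a$ has a neighborhood $U$, disjoint from $\overline B_R$, such that $W\cap U$ is connected. Then $U\setminus\Omega\subset\overline G$, and the function $|z|^2$ shows that $a$ is strictly pseudoconcave. This proves the claim. Since $w$ is holomorphic on $W\setminus\overline B_R$, it vanishes there.

Take $\chi\in C_0^\infty(B_{R+1})$ equal to $1$ near $\overline B_R$. Then $w'=(1-\chi)w$ has compact support in $\Ob$, and $T_j'=T_j-\dbar_jw'$ is supported in $\Ob\cap B_{R+1}$. The $S_{jl}$ are unchanged. If $F$ is a smooth extension of a closed form $f$, then $\dv F$ vanishes to infinite order on $\Ob$. Hence $\la T-T',f\ra=-\la w',\dv F\ra=0$.
\end{proof}

\begin{prop}\label{prop:dual}
Let $R>0$, let $k\geq1$ be an integer, and let $1<p<\infty$. There is a constant $C=C(\Omega,R,k,p)$ such that if
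\begin{equation}\label{eq:Sbound}
|\la S_{jl},\phi\ra|\leq\|\phi\|_{W^{k,1}(\Omega\cap B_R)}\qquad\text{for all }j,l\text{ and all }\phi\in C^\infty(\C^n),
\end{equation}
then every $\dbar$-closed $f\in C^\infty_{0,n-1}(\Ob)$ satisfies
\[
|\la T,f\ra|\leq C\,\|f\|_{W^{k+1,p}(\Omega\cap B_{R+4})} .
\]
\end{prop}

\begin{proof}
All constants $C$ in this proof are independent of $T$ and $f$. By \eqref{eq:Sbound}, each $S_{jl}$ is supported in $\Ob\cap\overline B_R$. By Lemma \ref{lem:support}, we may assume that $T$ is supported in $\Ob\cap B_{R+1}$. Define
\[
v=\sum_l\partial_lE*T_l,\qquad g_j=\sum_l\partial_lE*S_{jl}.
\]
These are smooth outside $\supp T$. Since $\dbar_jT_l=S_{jl}+\dbar_lT_j$,
\begin{equation}\label{eq:homotopy}
T_j=\dbar_jv-g_j .
\end{equation}
In particular, $\dbar_jv=g_j$ on $W$ and on $\{|z|>R+1\}$.

We first estimate $g$ by applying \eqref{eq:Sbound} to $\zeta\mapsto\partial_lE(z-\zeta)$ and its derivatives. On bounded sets, the derivatives of $\partial_lE$ of order at most $k+1$ are $O(|z-\zeta|^{-2n-k})$. For $z\in W\cap\overline B_{R+3}$ this gives
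\begin{equation}\label{eq:gnear}
|g(z)|+|\nabla g(z)|\leq C\int_{|\zeta-z|\geq\delta(z)}|z-\zeta|^{-2n-k}\,dV(\zeta)\leq C\delta(z)^{-k}.
\end{equation}
In the same way, $|g(z)|\leq C|z|^{1-2n}$ for $|z|\geq R+2$.

Next we estimate $v$. Let $|z|\geq R+2$, and let $\eta$ be a unit vector hermitian orthogonal to $z$. The line $z+\C\eta$ stays outside $B_{R+2}$, and $v$ tends to $0$ at infinity. The Cauchy--Pompeiu formula on this line gives
\begin{equation}\label{eq:vfar}
|v(z)|\leq C\int_\C\big(|z|^2+|\lambda|^2\big)^{(1-2n)/2}\,\frac{dA(\lambda)}{|\lambda|}\leq C,\qquad|z|\geq R+2 .
\end{equation}
The integral converges because $n\geq2$.

Since $T$ has finite order and is supported in $\Ob$, the function $\delta^Nv$ is bounded on $W\cap\overline B_{R+3}$ for some $N$, which may depend on $T$. Proposition \ref{prop:basic}, together with \eqref{eq:gnear} and \eqref{eq:vfar}, now yields
\begin{equation}\label{eq:vnear}
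|v|\leq C\delta^{-k}\qquad\text{on }W\cap\overline B_{R+3}.
\end{equation}

Use \eqref{eq:ext} to choose $F_j\in C_0^\infty(B_{R+4})$ equal to $f_j$ on $\Omega\cap B_{R+3}$. By \eqref{eq:homotopy} and the oddness of $\partial_lE$,
\begin{equation}\label{eq:pairing}
\la T,f\ra=-\la v,\dv F\ra+\sum_{j,l}\la S_{jl},\partial_lE*F_j\ra .
\end{equation}
Since $\partial_lE$ is locally integrable, \eqref{eq:Sbound} bounds the sum by $C\|F\|_{W^{k,1}}$.

For the first term, take $\chi\in C_0^\infty(B_{R+3})$ equal to $1$ near $\overline B_{R+2}$, and put $\phi=\chi\dv F$. By \eqref{eq:vfar},
\[
|\la v,\dv F-\phi\ra|\leq C\|F\|_{W^{1,1}} .
\]
The function $\phi$ vanishes on $\Omega$, because $f$ is closed. Hence it vanishes to infinite order on $\Ob$. Choose smooth functions $0\leq\theta_\ep\leq1$ that equal $0$ where $\delta\leq\ep$, equal $1$ where $\delta\geq3\ep$, and have derivatives of order $i$ bounded by $C_i\ep^{-i}$. Then $\theta_\ep\phi\to\phi$ in $C_0^\infty(\C^n)$. Therefore \eqref{eq:vnear}, H\"older's inequality and \eqref{eq:hardy} give
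\[
|\la v,\phi\ra|=\lim_{\ep\to0}\Big|\int_Wv\,\theta_\ep\phi\,dV\Big|\leq C\int_W\delta^{-k}|\phi|\,dV\leq C\|F\|_{W^{k+1,p}} .
\]
Inserting these bounds in \eqref{eq:pairing} and using \eqref{eq:ext} completes the proof.
\end{proof}

\begin{proof}[Proof that (i) implies (ii) in Theorem \ref{thm:main}]
Fix $R$, $k$, $p$. For $i\geq0$, write
\[
|u|_i=\|u\|_{W^{k+i,1}(\Omega\cap B_{R+i})},\qquad|f|_i'=\|f\|_{W^{k+i+1,p}(\Omega\cap B_{R+i+4})},
\]
and let $C_i\geq1$ be a corresponding constant in Proposition \ref{prop:dual}.

We claim that if $f$ is closed and $M>C_i|f|_i'$, then $f$ lies in the closure in $C^\infty_{0,n-1}(\Ob)$ of
\[
K=\{\dbar u:u\in C^\infty_{0,n-2}(\Ob),\ |u|_i\leq M\}.
\]
The set $K$ is convex and balanced. If the claim failed, the Hahn--Banach theorem would provide $T$ with $|\la T,\cdot\ra|\leq M$ on $K$ and $|\la T,f\ra|>M$. The first inequality says that $|\la T,\dbar u\ra|\leq|u|_i$ for all $u$. By \eqref{eq:S} and Proposition \ref{prop:dual}, we would then have $|\la T,f\ra|\leq C_i|f|_i'<M$, a contradiction.

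Now let $f^0=f$ be closed and let $\ep>0$. Using the claim repeatedly, choose $u^i\in C^\infty_{0,n-2}(\Ob)$ and $f^{i+1}=f^i-\dbar u^i$ so that
\[
|u^i|_i\leq C_i|f^i|_i'+2^{-i}\ep,\qquad C_{i+1}|f^{i+1}|_{i+1}'\leq2^{-i-1}\ep .
\]
Both families of seminorms increase with $i$ and define the $C^\infty$ topology. Hence $f^i\to0$, and $u=\sum_iu^i$ converges in $C^\infty_{0,n-2}(\Ob)$. We conclude that $\dbar u=f$ and
\begin{equation}\label{eq:final}
|u|_0\leq C_0|f|_0'+3\ep .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
Choose $R$ with $\Ob\subset B_R$. For smooth $f\neq0$, the theorem is \eqref{eq:final} with $\ep=|f|_0'$.

For general $f$, let $F\in W^{k+1,p}(\C^n)$ be a compactly supported extension. Then $\dv F\in W^{k,p}(\C^n)$ vanishes on $\Omega$. Localizing, translating in the directions $e$ of \eqref{eq:chart}, and mollifying, we find $\phi^i\in C_0^\infty(W)$, supported in a fixed ball, with $\phi^i\to\dv F$ in $W^{k,p}$. Let $F^i$ be mollifications of $F$, and set
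\[
f_j^i=F_j^i+\partial_jE*(\phi^i-\dv F^i).
\]
These forms are smooth, and $\dv f^i=\phi^i$ vanishes on $\Omega$. By the Calder\'on--Zygmund inequality, $f^i\to f$ in $W^{k+1,p}(\Omega)$.

After passing to a subsequence and taking differences, we can write $f$ as a series of smooth closed forms whose norms sum to at most $2\|f\|_{W^{k+1,p}(\Omega)}$. Summing the corresponding solutions in $W^{k,1}(\Omega)$ gives \eqref{eq:sobolev}.
\end{proof}

\section{Necessity}\label{sec:necessity}

In Theorem \ref{thm:main}, (ii) clearly implies (iii) and (iv). The next proposition shows that each of (iii) and (iv) implies (i), and so completes the proof. For $b\in W$, let $f^b$ be the Bochner--Martinelli form with components $\partial_jE(z-b)$. Then $\dv f^b$ is the unit point mass at $b$, so $f^b$ restricts to a closed element of $C^\infty_{0,n-1}(\Ob)$.

\begin{prop}
Suppose that $a\in\bd\Omega$ is strictly pseudoconcave. Then there are points $b_1,b_2,\ldots\in W$ such that no nontrivial finite linear combination of the $f^{b_i}$ agrees on $\Omega$ with $\dbar u$ for a current $u$ on $\C^n$.
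\end{prop}

\begin{proof}
Let $\psi$ be as in Definition \ref{defn:concave}, and let $P$ be its Levi polynomial at $a$, formed as in the proof of Lemma \ref{lem:point}. By Taylor's formula, there are $c,\sigma>0$ such that
\begin{equation}\label{eq:peak}
\re P(z)\leq-c|z-a|^2\qquad\text{for }z\notin\Omega,\ |z-a|<2\sigma .
\end{equation}
Put $h=e^P$ and $\theta=e^{-c\sigma^2/2}$. The open set
\[
\{z\in W:|z-a|<\sigma,\ |h(z)|>\theta\}
\]
is nonempty, since $a\in\overline W$ and $h(a)=1$. The function $h$ is nonconstant by \eqref{eq:peak}. So we can choose points $b_i$ in this set for which the values $h(b_i)$ are distinct.

Suppose that $G=\sum_ic_if^{b_i}-\dbar u$ vanishes on $\Omega$. Choose a smooth $\chi$, compactly supported in $\{|z-a|<2\sigma\}$, that equals $1$ on $\{|z-a|<\sigma\}$. Testing $\dv G$ against $\chi h^\tau$ gives
\[
\sum_ic_ih(b_i)^\tau=-\sum_j\la(\dbar_j\chi)G_j,h^\tau\ra,\qquad\tau=0,1,2,\dots
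\]
By \eqref{eq:peak}, the distributions $(\dbar_j\chi)G_j$ have compact support in $\{|h|<\theta\}$. The right side is therefore $O(\tau^N\theta^\tau)$ for some $N$. It follows that the Taylor series at $0$ of
\[
\sum_i\frac{c_i}{1-t\,h(b_i)}
\]
converges for $|t|<1/\theta$. The points $1/h(b_i)$ are distinct and lie in this disc, so every $c_i$ is zero.
\end{proof}

\section{Examples}\label{sec:examples}

We first compare our hypothesis with the weak $Z(q)$ condition of \cite{HR15,HR19}, which generalizes the conditions of \cite{Ho91,Zam00,BZ05,Ahn07}. For $q=n-1$, it requires a differentiable hermitian endomorphism $\Upsilon$ of $T^{1,0}(\bd\Omega)$, with eigenvalues in $[0,1]$, such that
\[
\Tr\Upsilon\neq n-1\qquad\text{and}\qquad\Tr\big((I-\Upsilon)\L\big)\geq0,
\]
where $\L$ is the Levi form. Whatever hermitian metric is used, writing $I-\Upsilon$ in a local frame produces a continuous, nowhere vanishing, positive semidefinite matrix $A$ with
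\begin{equation}\label{eq:A}
\sum_{j,k}A^{j\bar k}\L_{j\bar k}\geq0 .
\end{equation}

\begin{prop}\label{prop:example}
Let $n\geq3$, and define
\[
Q=\sum_{j=2}^{n-1}|z_1z_j|^2,\qquad\rho=|z_n|^2+\sum_{j=1}^{n-1}|z_j|^6-Q-1 .
\]
Then $\Omega=\{\rho<0\}$ is a bounded domain with smooth real algebraic boundary, and $H^{0,n-1}(\Ob)=0$. It does not satisfy weak $Z(n-1)$ with respect to any hermitian metric.
\end{prop}

\begin{proof}
The set $\Omega$ is bounded because $Q$ has degree four. On $\{\rho=0\}$ we have
\[
\sum_{j<n}z_j\partial_j\rho+3z_n\partial_n\rho=3+Q>0 .
\]
Thus the boundary is smooth. Writing $z'=(z_1,\dots,z_{n-1})$, we also see that $\Omega$ is invariant under $(z',z_n)\mapsto(tz',t^3z_n)$ for $0\leq t\leq1$, so it is connected.

The complex Hessian of $Q$ is
\[
H(\xi)=\sum_{j=2}^{n-1}|z_j\xi_1+z_1\xi_j|^2,
\]
which vanishes on a subspace of $\C^n$ of dimension at least two. This subspace contains a nonzero complex tangent vector. Since $\rho+Q$ is plurisubharmonic, the Levi form is nonnegative on that vector. Corollary \ref{cor:smooth} gives $H^{0,n-1}(\Ob)=0$.

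Near $a=(0,\dots,0,1)$, use the frame $\partial_j-(\partial_j\rho/\partial_n\rho)\partial_n$, $j<n$. Since $\partial_j\rho=O(|z'|^3)$ for $j<n$, the Levi form of $\rho$ in this frame is
\[
\L(\xi)=-H(\xi)+O(|z'|^4)|\xi|^2 .
\]
Suppose that a continuous $A\geq0$ satisfies \eqref{eq:A} near $a$. Approach $a$ through boundary points with $z'=(t,0,\dots,0)$, divide \eqref{eq:A} by $t^2$, and let $t\to0$. This gives $A^{j\bar j}(a)=0$ for $2\leq j\leq n-1$. Points with $z'=(0,t,0,\dots,0)$ give $A^{1\bar1}(a)=0$ in the same way. Hence $A(a)=0$, so weak $Z(n-1)$ fails at $a$.
\end{proof}

Unbounded examples are just as easy to produce. If $h_1,\dots,h_{n-2}$ are entire functions of $z'$, then the Levi form of
\[
\Omega=\Big\{\im z_n+\sum_{j=1}^{n-2}|h_j(z')|^2>0\Big\}
\]
has a null vector at every point, so $H^{0,n-1}(\Ob)=0$. No condition on the growth of the $h_j$, or on the rank of their Jacobian, is needed. The example in the introduction is of this type.

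We close with two classes of nonsmooth domains. First, suppose that $\Omega_1$ and $\Omega_2$ have no strictly pseudoconcave points. The complement of $\Omega_1\cap\Omega_2$ is the union of their complements, so it has the maximum property at each of its points. Theorem \ref{thm:main} therefore applies to $\Omega_1\cap\Omega_2$ whenever its boundary is Lipschitz.

Second, a pseudoconvex domain has no strictly pseudoconcave point. Indeed, suppose that \eqref{eq:peak} holds. For $t>0$, the analytic sets $\{P=t\}\cap\{|z-a|\leq\sigma\}$ lie in $\Omega$. As $t\to0$, they come arbitrarily close to $a$, while their boundaries remain in a compact subset of $\Omega$. This contradicts the maximum principle for $-\log\dist(\cdot,\bd\Omega)$. For $n=2$, Theorem \ref{thm:main} thus contains Kohn's theorem and extends it to Lipschitz boundaries. Piecewise smooth pseudoconvex domains were treated by Michel and Shaw \cite{MS99}.

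\begin{thebibliography}{Dem87}

\bibitem[Ahn07]{Ahn07} H.~Ahn, \emph{Global boundary regularity for the $\dbar$-equation on $q$-pseudoconvex domains}, Math. Nachr. \textbf{280} (2007), 343--350.

\bibitem[AG62]{AG62} A.~Andreotti and H.~Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

\bibitem[AN66]{AN66} A.~Andreotti and F.~Norguet, \emph{Probl\`eme de Levi et convexit\'e holomorphe pour les classes de cohomologie}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 197--241.

\bibitem[BZ05]{BZ05} L.~Baracco and G.~Zampieri, \emph{Regularity at the boundary for $\dbar$ on $Q$-pseudoconvex domains}, J. Anal. Math. \textbf{95} (2005), 45--61.

\bibitem[CH90]{CH90} P.~Cordaro and J.~Hounie, \emph{On local solvability of underdetermined systems of vector fields}, Amer. J. Math. \textbf{112} (1990), 243--270.

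\bibitem[Dem87]{Dem87} J.-P.~Demailly, \emph{Mesures de Monge-Amp\`ere et mesures pluriharmoniques}, Math. Z. \textbf{194} (1987), 519--564.

\bibitem[ES80]{ES80} M.~G.~Eastwood and G.~Vigna Suria, \emph{Cohomologically complete and pseudoconvex domains}, Comment. Math. Helv. \textbf{55} (1980), 413--426.

\bibitem[Ehr61]{Ehr61} L.~Ehrenpreis, \emph{A new proof and an extension of Hartogs' theorem}, Bull. Amer. Math. Soc. \textbf{67} (1961), 507--509.

\bibitem[FK72]{FK72} G.~B.~Folland and J.~J.~Kohn, \emph{The Neumann problem for the Cauchy-Riemann complex}, Ann. of Math. Studies 75, Princeton University Press, 1972.

\bibitem[HR15]{HR15} P.~S.~Harrington and A.~Raich, \emph{Closed range for $\dbar$ and $\dbar_b$ on bounded hypersurfaces in Stein manifolds}, Ann. Inst. Fourier \textbf{65} (2015), 1711--1754.

\bibitem[HR19]{HR19} P.~S.~Harrington and A.~Raich, \emph{Closed range of $\dbar$ on unbounded domains in $\C^n$}, J. Anal. Math. \textbf{138} (2019), 185--208.

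\bibitem[HN03]{HN03} C.~D.~Hill and M.~Nacinovich, \emph{Weak pseudoconcavity and the maximum modulus principle}, Ann. Mat. Pura Appl. \textbf{182} (2003), 103--112.

\bibitem[Ho91]{Ho91} L.-H.~Ho, \emph{$\dbar$-problem on weakly $q$-convex domains}, Math. Ann. \textbf{290} (1991), 3--18.

\bibitem[H\"or65]{Hor65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[H\"or90]{Hor90} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[KR81]{KR81} N.~Kerzman and J.-P.~Rosay, \emph{Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. \textbf{257} (1981), 171--184.

\bibitem[Koh73]{Koh73} J.~J.~Kohn, \emph{Global regularity for $\dbar$ on weakly pseudo-convex manifolds}, Trans. Amer. Math. Soc. \textbf{181} (1973), 273--292.

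\bibitem[Koh77]{Koh77} J.~J.~Kohn, \emph{Methods of partial differential equations in complex analysis}, Proc. Sympos. Pure Math. \textbf{30}, Part 1, Amer. Math. Soc., 1977, 215--237.

\bibitem[LS13]{LS13} C.~Laurent-Thi\'ebaut and M.-C.~Shaw, \emph{On the Hausdorff property of some Dolbeault cohomology groups}, Math. Z. \textbf{274} (2013), 1165--1176.

\bibitem[MS99]{MS99} J.~Michel and M.-C.~Shaw, \emph{The $\dbar$ problem on domains with piecewise smooth boundaries with applications}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4365--4380.

\bibitem[S{\l}o86]{Slo86} Z.~S{\l}odkowski, \emph{Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. \textbf{115} (1986), 105--130.

\bibitem[Ste70]{Ste70} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[Zam00]{Zam00} G.~Zampieri, \emph{$q$-pseudoconvexity and regularity at the boundary for solutions of the $\dbar$-problem}, Compositio Math. \textbf{121} (2000), 155--162.

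\end{thebibliography}

\section*{Correction to the statement of Lemma \ref{lem:point}}

The conclusion of Lemma \ref{lem:point} should be \eqref{eq:point}, that is,
\[
|v(z_0)|\leq\big(2+4|\partial\varphi(z_0)|\big)\,\D v(z_0),
\]
with the Euclidean length of $\partial\varphi(z_0)$ in place of $\max_j|\partial_j\varphi(z_0)|$. This follows from the displayed formula for $h_{j\bar k}(0)$ and the Cauchy--Schwarz inequality. The lines of that proof after \eqref{eq:point} should be disregarded. The rest of the paper uses only \eqref{eq:point}.

\end{document}
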